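# Poisson Limits for Long Series of Quasi-Reversible Queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we consider an infinite series of identical queues fed by a stationary ergodic arrival process. If the queue is quasi-reversible, a Poisson process passes through it unchanged in law. The Reiman–Simon conjecture states that the Poisson process also attracts every other input of the same rate. It was proved in [13] for the exponential single-server queue, by a coupling that relies on monotonicity. We prove it for every quasi-reversible Markov queue with bounded rates and a spectral gap. We assume no monotonicity, no mixing or entropy condition on the input, and no convexity of the mean queue length as a function of the arrival rate. The theorem covers multi-server queues, queues with state-dependent service rates, symmetric queues with phase-type service, and Jackson networks used as nodes.

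## 1 Introduction

The theory of product-form queueing networks rests on Burke's theorem [3]: a stationary exponential queue with Poisson input has Poisson output. Kelly [9] isolated the property behind it, called quasi-reversibility, and showed that many service disciplines have it. A quasi-reversible queue therefore maps arrival processes to departure processes and has the Poisson processes as fixed points. If these fixed points are attracting, Poisson traffic arises by itself deep inside a network and need not be assumed at its entrance.

For the $\cdot/M/1$ queue, attraction is the conjecture attributed to Reiman and Simon. Anantharam [1] proved that the $\cdot/M/c$ queue has no other ergodic fixed point, and Mountford and Prabhakar [13] proved the conjecture for $c=1$. Convergence was then obtained for infinite-server queues [17], for first-come-first-served single-server queues at the rates where a fixed point exists [12, 15], and for Brownian queues [4]. These proofs use couplings, which work because the queue is monotone in its input or because customers do not interact. It is also known that several queues increase the entropy of their input [16]. To our knowledge, attraction for general quasi-reversible queues has remained open.

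The main difficulty is that entropy arguments lead only to *mixtures* of Poisson processes. One must exclude that the traffic organizes itself into longer and longer stretches of different rates. Without monotonicity there is no comparison principle to do this. Moreover, the relation between density and flux need be neither convex nor concave.

In this paper we exclude mixtures as follows. The total entropy production along the series is finite, so it is small on entire long intervals of nodes. The system is then in local equilibrium even at a random location, such as a maximum of the cumulative queue length minus a linear function. There the flux is determined by the slope of the linear function. Comparing three nearby slopes shows that stretches of low density are eroded, and we iterate this over all scales.

Several ingredients are classical. The bound on entropy production follows Holley and Stroock [8], and the use of block averages follows Guo, Papanicolaou and Varadhan [7]. Exponentials of the height function go back to Gärtner [6]. Testing the dynamics at an extremum is the idea of viscosity solutions [5], and decay through the curvature of the flux is the mechanism of Oleinik's estimate [14]. For generalized zero-range processes, van Tol [18, Theorem 2.1] proved that against product measures the generator splits exactly into one-site generators whose neighbors act as reservoirs. Lemma 3.2 is an approximate reduction of this kind, for a law that is not a product.

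### 1.1 Summary of the main new results

**1. Poisson limit.** Theorem 2.1 states that the departures from the $k$-th node converge to a Poisson process, in total variation on bounded time intervals. It extends [13] from one queue to all quasi-reversible queues with bounded rates and a spectral gap. For multi-server queues it strengthens the uniqueness theorem of [1] to convergence.

**2. Flux at an extremum.** Proposition 3.3 identifies the mean flux under configuration-dependent weights. It requires only that the entropy production be small on the interval carrying the weights, however long that interval is.

**3. Erosion of low-density stretches.** Lemma 4.3 reduces the largest deficit of customers in a window by a fixed factor. It uses the curvature of the flux on one short interval of densities, which is why no global convexity is needed.

### 1.2 Organization of this paper

Section 2 defines the model, states the main theorem, gives examples and bounds the entropy production. Section 3 establishes local equilibrium under slowly varying weights. Section 4 applies this to the cumulative queue length and proves the main theorem.

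## 2 Quasi-reversible queues in series

### 2.1 Definition of the nodes

A node has a countable state space $S$. Each $y\in S$ has a size $|y|\in\mathbb N_0$, the number of customers present, and some state has size zero. The dynamics is given by three nonnegative kernels.

1. An arriving customer changes $y$ to $y'$ with probability $a(y,y')$, where $|y'|=|y|+1$.
2. A departure changes $y$ to $y'$ at rate $d(y,y')$, where $|y'|=|y|-1$.
3. An internal move changes $y$ to $y'$ at rate $b(y,y')$, where $|y'|=|y|$.

Write $g(y)=\sum_{y'}d(y,y')$ and $b(y)=\sum_{y'}b(y,y')$. We assume that these rates are bounded, and choose the unit of time so that $g+b\le1$. With Poisson input of rate $q$, the node jumps with rates $c_q:=qa+b+d$.

**Definition 2.1 (Quasi-reversibility).** The node is quasi-reversible if there is $m:S\to(0,\infty)$ such that, for all $y'$,
$$\sum_y m(y)d(y,y')=m(y'),\qquad \sum_y m(y)(a+b)(y,y')=m(y')\big(g(y')+b(y')\big).\tag{2.1}$$

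This is the notion of [9] for one class of customers. Put
$$Z(q):=\sum_y m(y)q^{|y|},\qquad \pi_q(y):=\frac{m(y)q^{|y|}}{Z(q)}.$$
If $Z(q)<\infty$, products of $\pi_q$ are stationary for a finite series of nodes with Poisson input of rate $q$ [9, Chapter 3].

The reversed kernels are
$$a^*(y',y):=\frac{m(y)d(y,y')}{m(y')},\quad d^*(y',y):=\frac{m(y)a(y,y')}{m(y')},\quad b^*(y',y):=\frac{m(y)b(y,y')}{m(y')}.$$
The time reversal of $c_q$ is $c_q^*=qa^*+b^*+d^*$. Let $g^*(y)$ and $b^*(y)$ be the total rates of $d^*$ and $b^*$. Then (2.1) says that $a^*$ is stochastic and that
$$g^*+b^*=g+b.\tag{2.2}$$

**Definition 2.2 (Spectral gap).** The node has a spectral gap at rate $\lambda>0$ if there are $q_*>\lambda$ and $\kappa<\infty$ such that $Z(q_*)<\infty$ and
$$\operatorname{Var}_{\pi_q}(\psi)\le\kappa\sum_{y,y'}\pi_q(y)c_q(y,y')\big[\psi(y')-\psi(y)\big]^2\tag{2.3}$$
for all $q\in(0,q_*]$ and $\psi\in L^2(\pi_q)$.

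After decreasing $q_*$, we may assume that $Z$ is finite slightly beyond $q_*$. The mean queue length $\rho(q):=qZ'(q)/Z(q)$ is then analytic on $[0,q_*]$, with $\rho'>0$. Its inverse $\Phi$ is the *flux*. We set $\bar\rho:=\rho(\lambda)$ and fix $\bar v\in(\bar\rho,\rho(q_*))$.

The zeros of $\Phi''$ are isolated. Otherwise $\rho$ would be linear and $Z$ would be an exponential function. This is impossible, because by (2.1) and $g\le1$ the Taylor coefficients of $Z$ are positive and nondecreasing.

### 2.2 The series and the main theorem

The nodes are labeled $i=1,2,\ldots$ and have states $\xi_i(t)$. Node $1$ is fed by a simple point process $A_0$ on $\mathbb R$. The departure process $A_i$ of node $i$ feeds node $i+1$.

**Definition 2.3 (Stationary regime).** A stationary regime of rate $\lambda$ is a jointly stationary pair $(A_0,\xi)$ with two properties. Conditionally on $A_0$, the process $\xi$ is Markov with the dynamics above. Moreover, $A_0(0,T]/T\to\lambda$ in probability.

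The second property holds for every stationary ergodic input of rate $\lambda$.

**Theorem 2.1 (Poisson limit).** *Suppose that the node is quasi-reversible, has bounded rates and has a spectral gap at rate $\lambda$. Then, in every stationary regime of rate $\lambda$ and for every $T<\infty$, the restriction of $A_k$ to $[0,T]$ converges in total variation, as $k\to\infty$, to a Poisson process of rate $\lambda$.*

**Remark 2.1.** The theorem does not cover unbounded rates or non-Markov service. Some hypothesis on the service is necessary. Processor sharing with deterministic service times is quasi-reversible, but it merely translates a periodic input whose spacing exceeds the service time.

### 2.3 Examples

The following criterion gives (2.3). Suppose that there are $o\in S$ and a function $V$, with bounded increments along transitions, such that for some $c>0$
$$\sum_{y'}(c_q+c_q^*)(y,y')[V(y')-V(y)]\le-c,\qquad y\ne o,\ q\le q_*.\tag{2.4}$$
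Sum this against $\pi_q$ over a set $B\not\ni o$. The terms inside $B$ cancel, so the stationary flow of $c_q+c_q^*$ out of $B$ is at least a constant times $\pi_q(B)$. Now use Cheeger's inequality [10]: a reversible chain with total rates at most $M$, whose flow out of every $B$ is at least $h\pi(B)\pi(B^c)$, has spectral gap at least $h^2/8M$.

**Example 2.1 (State-dependent service).** Let $S=\mathbb N_0$ and $d(k,k-1)=g(k)>0$, with $g$ bounded and $\lambda<q_*<\liminf g$. Then (2.1) holds with $m(k)=1/(g(1)\cdots g(k))$, and (2.4) holds with
$$V(k)-V(k-1)=\sum_{j\ge k}\frac{q_*^{\,j-k}}{g(k)\cdots g(j)}.$$
This includes the $\cdot/M/c$ queue, but $g$ need not be monotone. If $g(2)>2g(1)$ and $g$ is eventually constant, then $\rho$ is strictly concave near zero and blows up at capacity. It is then neither convex nor concave.

**Example 2.2 (Symmetric queues).** A single server gives the fraction $\gamma(l,k)$ of its effort to position $l$ when $k$ customers are present. An arriving customer takes position $l$ with probability $\gamma(l,k+1)$. Processor sharing and preemptive last-come-first-served are special cases. Let the service law be of phase type with mean $\tau<1/\lambda$, and let $\tau(z)$ be the mean time spent in phase $z$.

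Then (2.1) holds with $m(z_1,\ldots,z_k)=\prod_l\tau(z_l)$. The rates $(c_q+c_q^*)/2$ describe the same queue with the phase dynamics averaged with its time reversal, which leaves each $\tau(z)$ unchanged. The mean remaining work in this queue has drift $q\tau-1$ outside the empty state. This gives (2.4).

**Example 2.3 (Jackson networks).** Take as a node a finite open network of single exponential servers, with service rates $\mu_j$, routing probabilities $P_{ij}$ and mean numbers of visits $e_j>0$. Assume $\lambda e_j<\mu_j$ for all $j$. Then (2.1) holds with $m(y)=\prod_j(e_j/\mu_j)^{y_j}$.

Let the index $0$ denote the exterior, with $e_0=1$ and $\mathbf 1_0=0$. The sum in (2.3) equals
$$q\sum_{i,j}e_iP_{ij}\,\pi_q\big[(\psi(\cdot+\mathbf 1_i)-\psi(\cdot+\mathbf 1_j))^2\big].$$
By the triangle inequality along routes, this dominates a constant times $q\sum_j\pi_q[(\psi(\cdot+\mathbf 1_j)-\psi)^2]$. Tensorizing Example 2.1 gives (2.3).

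In these examples a stationary regime exists for every ergodic input, and is built node by node. For Example 2.2 one uses Loynes's construction [11], and for Example 2.3 one uses [2]. In Example 2.1 the queue length exceeds that of a stable $\cdot/M/1$ queue by at most a constant, so one can take a Cesàro limit.

### 2.4 Entropy production

From now on we fix a stationary regime. We write $\eta_i=|\xi_i|$, $g_i=g(\xi_i)$, and similarly $g_i^*,b_i,b_i^*$. Random variables without a time argument are evaluated at time zero. Constants $C,c>0$ depend only on the node and on $\lambda$, unless stated otherwise.

Let $\mathcal L$ be the generator of the internal moves and of the transfers $i\to i+1$. Suppose that $F$ depends on finitely many nodes $i\ge2$ and has bounded increments. Then stationarity gives
$$\mathbb E[\mathcal LF]=0.\tag{2.5}$$

The difference $A_i(0,T]-A_0(0,T]$ is tight in $T$. Also, $A_i(0,T]-\int_0^Tg_i\,dt$ is a martingale with variance at most $T$. Hence
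$$\frac1T\int_0^Tg_i(t)\,dt\to\lambda\ \text{ in }L^1,\qquad \mathbb Eg_i=\lambda.\tag{2.6}$$

For $1\le n<k$, let $\mu$ be the law of $(\xi_{n+1},\ldots,\xi_k)$ and let $\pi$ be the product of $\pi_\lambda$ over these nodes. The *moves of type $i$* are the internal moves at $i$ and the departures from $i$. A departure is a transfer if $i<k$ and an exit if $i=k$. For a move of rate $c(\xi,\xi')$, put $c^*(\xi',\xi):=\pi(\xi)c(\xi,\xi')/\pi(\xi')$. Define
$$D_i^{n,k}:=\sum_{\text{moves of type }i}\Big(\sqrt{\mu(\xi)c(\xi,\xi')}-\sqrt{\mu(\xi')c^*(\xi',\xi)}\Big)^2,\qquad r_{n,k}:=\mathbb E[g_n\mid\xi_{n+1},\ldots,\xi_k].$$

**Proposition 2.2 (Entropy inequality).** *For all $1\le n<k$,*
$$\sum_{i=n+1}^kD_i^{n,k}\le\lambda^{-1}\,\mathbb E|r_{n,k}-\lambda|.\tag{2.7}$$

*Proof.* Let $f=\mu/\pi$, and let $F$ be $f$ truncated to $[1/K,K]$. Write $F=F(\xi)$, $F'=F(\xi')$ and $r=r_{n,k}(\xi)$.

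Apply (2.5) to $-\log F$. In this identity, arrivals at node $n+1$ occur at rate $r$. Add the identity saying that, with Poisson input of rate $\lambda$, the generator applied to $F$ has $\pi$-mean zero. Both sums converge absolutely.

Note that $(f-F)\log(F/F')\ge0$. A move of type $i$ therefore contributes $\pi(\xi)c(\xi,\xi')$ times
$$f\log(F/F')+F'-F\ \ge\ F\log(F/F')+F'-F\ \ge\ (\sqrt F-\sqrt{F'})^2.$$
An arrival contributes $\pi(\xi)a(\xi_{n+1},\xi'_{n+1})$ times
$$rf\log(F/F')+\lambda(F'-F)\ \ge\ -F\,\big(r\log(r/\lambda)-r+\lambda\big)\ \ge\ -F\,(r-\lambda)^2/\lambda,$$
where we minimized over $F'$. The contributions add up to zero, and $F\le f+1/K$. Letting $K\to\infty$ and using Fatou's lemma proves (2.7). ∎

The function $(\sqrt u-\sqrt{u'})^2$ is subadditive in $(u,u')$, so $D_i^{1,k}$ is nondecreasing in $k>i$. Its limit $D_i$ satisfies
$$\sum_{i\ge2}D_i<\infty.\tag{2.8}$$

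Now let $c$ denote either the internal moves at a node $i\ge2$ or the transfers $i\to i+1$. Let $\Xi(\xi,\xi')$ and $w(\xi)$ depend on finitely many nodes $\ge2$, with $|\Xi|\le w\le1$. We use $|u-u'|\le2\sqrt u\,|\sqrt u-\sqrt{u'}|+(\sqrt u-\sqrt{u'})^2$ and Cauchy–Schwarz to get
$$\Big|\mathbb E\sum_{\xi'}c(\xi,\xi')\Xi(\xi,\xi')-\mathbb E\sum_{\xi'}c^*(\xi,\xi')\Xi(\xi',\xi)\Big|\le2\sqrt{D_i\,\mathbb Ew}+D_i.\tag{2.9}$$
A reversed transfer consists of a jump $d^*$ at node $i+1$ and a jump $a^*$ at node $i$. Its total rate is $g^*_{i+1}$.

## 3 Local equilibrium under slowly varying weights

In this section we show that a node, observed at a random location, behaves as if it were fed by a Poisson process. The rate of that process is the average departure rate of its neighbors.

### 3.1 Weights and exchange of departure rates

Let $\beta>0$ be sufficiently small and put $L:=\lceil\beta^{-3}\rceil$. The upstream and downstream averages are
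$$\bar g_x:=\frac1L\sum_{j=1}^Lg_{x-j},\qquad \hat g_x:=\frac1L\sum_{j=1}^Lg_{x+j}.$$
A finite interval $I$ of nodes is *$\beta$-quiet* if all integers $i$ within distance $L+1$ of $I$ satisfy $i\ge2$, and the sum of $D_i$ over them is at most $\beta^{12}$.

**Definition 3.1 (Weights).** A $\beta$-weight on $I$ is a family $(p_x)_{x\in I}$ of nonnegative functions of finitely many $\eta_i$, $i\ge2$, such that
$$\sum_xp_x\le1,\qquad \sum_i|p_x(\eta^i)-p_x(\eta)|\le C_0\beta\,p_x(\eta).\tag{3.1}$$
Here $\eta^i$ is obtained by moving a customer from $i+1$ back to $i$, and the sum is over the $i\ge2$ for which this is possible. The number $C_0$ is a large absolute constant. We set $p_x=0$ outside $I$.

Throughout this section, $p$ is a $\beta$-weight on a $\beta$-quiet interval $I$. For a fixed offset $|o|\le L$, take $i=x+o$ and $w=p_x$ in (2.9) and sum over $x$. By Cauchy–Schwarz, the errors add up to at most
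$$\sum_{x\in I}\Big(2\sqrt{D_{x+o}\,\mathbb Ep_x}+D_{x+o}\Big)\le3\beta^6.\tag{3.2}$$
This bound does not depend on the length of $I$.

**Lemma 3.1 (Exchange of departure rates).** *Let $-L\le o<o'\le L$. Let $|F_x|\le1$ depend on finitely many nodes $\ge2$, but not on the nodes $x+o,\ldots,x+o'$. Let $G_x=G(\bar g_x,\hat g_x)$ with $G\in C^2([0,1]^2)$. Then*
$$\Big|\mathbb E\sum_xp_xF_xG_x\,(g_{x+o}-g_{x+o'})\Big|\le C\beta\,\mathbb E\sum_xp_x|F_xG_x|+C\beta^3\|G\|_{C^2}.$$

*Proof.* Normalize $\|G\|_{C^2}=1$. For $x+o\le i<x+o'$, let $G_x^i$ be $G_x$ with $g_i$ and $g_{i+1}$ replaced by zero in the two averages. By (2.2),
$$g_i-g_{i+1}=(g_i-g_{i+1}^*)+(b_{i+1}-b_{i+1}^*).$$
The function $p_xF_xG_x^i$ is unchanged by internal moves at $i+1$. Under a reversed transfer from $i+1$ to $i$, only its factor $p_x$ changes. We apply (2.9) to both kinds of moves and sum over $i$ and $x$. By (3.1), (3.2) and $G_x^i=G_x+O(1/L)$,
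$$\Big|\mathbb E\sum_xp_xF_x\sum_iG_x^i(g_i-g_{i+1})\Big|\le C\beta\,\mathbb E\sum_xp_x|F_xG_x|+C/L+CL\beta^6.$$

It remains to replace $G_x^i$ by $G_x$. If $i+1<x$, Taylor's formula gives
$$(G_x^i-G_x)(g_i-g_{i+1})=-L^{-1}\,\partial_1G(\bar g_x,\hat g_x)\,(g_i^2-g_{i+1}^2)+O(L^{-2}).$$
The main terms telescope, so the sum over these $i$ is $O(1/L)$. The same holds for $i>x$, with $\partial_2G$. The two remaining values of $i$ contribute $O(1/L)$. ∎

We record two consequences. Take $F=G=1$ and $o'=0$, and average over $o$. Then take $F=1$ and $G_x=\bar g_x-\hat g_x$, average over $o<0<o'$, and use Cauchy–Schwarz. This gives
$$\Big|\mathbb E\sum_xp_x(g_x-\bar g_x)\Big|\le C\beta,\qquad \mathbb E\sum_xp_x(\bar g_x-\hat g_x)^2\le C\beta^2.\tag{3.3}$$

### 3.2 Reduction to a single node

Put $\theta:=\sqrt\beta$ and $q_k:=k\theta$ for $1\le k\le\lceil1/\theta\rceil$. Choose a smooth partition of unity $(G_k)$ of $[0,1]$ such that $G_k$ is supported within $2\theta$ of $q_k$, $|G_k'|\le C/\theta$ and $|G_k''|\le C/\beta$. Define measures on $S$ by
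$$\nu_k(y):=\mathbb E\sum_xp_xG_k(\bar g_x)\mathbf 1\{\xi_x=y\}.$$
Their total masses $|\nu_k|$ add up to at most one. For $v\in[0,\bar v]$ we use the test function
$$\phi_v(j):=\frac{1-e^{-\beta(j-v)}}\beta=j-v+O\big(\beta(j-v)^2\big),\qquad j\in\mathbb N_0,$$
which we regard as a function of $|y|$.

**Lemma 3.2 (Neighbors as reservoirs).** *There are $\varepsilon_k\ge0$ with $\sum_k\varepsilon_k\le C\beta^{1/4}$ such that*
$$\big|\nu_k(\phi_v)-|\nu_k|(\rho(q_k)-v)\big|\le\varepsilon_k\quad\text{if }q_k\le q_*,\qquad \nu_k(\phi_v)\ge c|\nu_k|-\varepsilon_k\quad\text{if }q_k>q_*.$$

*Proof.* Fix $k$ and write $\nu=\nu_k$ and $q=q_k$. Put
$$u(y,y'):=\nu(y)c_q(y,y'),\qquad u'(y,y'):=\nu(y')c_q^*(y',y).$$

<u>Approximate balance of flows.</u> We claim that there are $e_k\ge0$, with $\sum_ke_k\le C\beta^{3/2}$, such that for every $F:S^2\to[-1,1]$,
$$\Big|\sum_{y,y'}(u-u')F\Big|\le C\theta\sum_{y,y'}\big[\nu(y)c_1(y,y')+\nu(y')c_1^*(y',y)\big]|F(y,y')|+e_k.\tag{3.4}$$
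We treat separately the cases where $F$ is supported on internal moves, arrivals and departures. In each case we apply (2.9) with $\Xi=p_x(\xi)G_k(\bar g_x(\xi))F(\xi_x,\xi_x')$ and sum over $x$. We abbreviate $\mathbf E[Y_x]=\mathbb E\sum_xp_xG_k(\bar g_x)Y_x$, and write $\approx$ for equality up to the right-hand side of (3.4).

For internal moves at $x$, the claim is immediate from (3.2).

For arrivals we use the transfers $x-1\to x$. A reversed transfer changes $p_x$ by a factor $1+O(\beta)$, and changes $G_k(\bar g_x)$ by $O(\beta^{5/2})$. Hence
$$\sum u'F\approx\mathbf E\Big[g_{x-1}\sum_{y'}a(\xi_x,y')F(\xi_x,y')\Big].$$
Lemma 3.1, with $o'=-1$ and averaged over $o$, replaces $g_{x-1}$ by $\bar g_x$. On the support of $G_k$ we have $\bar g_x=q+O(\theta)$. The result is $\sum uF$.

For departures we use the transfers $x\to x+1$, which give
$$\sum uF\approx\mathbf E\Big[g^*_{x+1}\sum_ya^*(\xi_x,y)F(y,\xi_x)\Big].$$
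By (2.2) and (2.9) for the internal moves at $x+1$, we may replace $g_{x+1}^*$ by $g_{x+1}$. Lemma 3.1, with $o=1$ and averaged over $o'$, replaces this by $\hat g_x$. On the support of $G_k$,
$$|\hat g_x-q|\le3\theta+(\hat g_x-\bar g_x)^2/\theta.$$
The result is $\sum u'F$.

The additive errors are at most $e_k:=C\beta^2+\theta^{-1}\mathbf E[(\hat g_x-\bar g_x)^2]$. There are $O(1/\theta)$ values of $k$, so (3.3) gives $\sum_ke_k\le C\beta^{3/2}$.

<u>The case $q\le q_*$.</u> Let $f=\nu/\pi_q$. For every transition,
$$\pi_q(y)c_q(y,y')\big(\sqrt{f(y')}-\sqrt{f(y)}\big)^2=(\sqrt{u'}-\sqrt u)^2\le|u-u'|.$$
So (2.3) and (3.4), with $F=\operatorname{sign}(u-u')$, give
$$\operatorname{Var}_{\pi_q}(\sqrt f)\le C\theta|\nu|+Ce_k.\tag{3.5}$$

We also need a moment bound. Let $\omega(y)=\min\{1+|y|,\beta^{-3/4}\}$. Apply (2.3) to $\omega\sqrt f$, and apply (3.4) to $F=\beta^{3/2}\omega(y')^2\operatorname{sign}(u-u')$. Along a transition, $\omega$ changes by at most one and by at most a factor two. Moreover, $\pi_q(\omega\sqrt f)^2\le|\nu|\,\pi_q(\omega^2)\le C|\nu|$. Therefore
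$$\nu(\omega^2)\le C|\nu|+C\theta\,\nu(\omega^2)+C\beta^{-3/2}e_k.$$
For small $\beta$ the middle term is absorbed, and we obtain
$$\sum_{k:\,q_k\le q_*}\nu_k(\omega^2)\le C.\tag{3.6}$$

For any bounded $\phi$, we write the covariance of $f$ and $\phi$ as a double sum and apply Cauchy–Schwarz:
$$\big|\nu(\phi)-|\nu|\pi_q(\phi)\big|\le C\operatorname{Var}_{\pi_q}(\sqrt f)^{1/2}\big(\nu(\phi^2)+|\nu|\pi_q(\phi^2)\big)^{1/2}.\tag{3.7}$$
Split $\phi_v=\phi'+\phi''$ according to whether $\omega<\beta^{-3/4}$ or not. Then $|\phi'|\le C\omega$, and $|\phi''|\le\beta^{1/2}\omega^2$ because $\phi_v\le1/\beta$. Apply (3.7) to $\phi'$, bound $\phi''$ directly, and sum over $k$. By (3.5), (3.6) and Cauchy–Schwarz, the total error is at most $C\beta^{1/4}$. Since $\pi_q(\phi_v)=\rho(q)-v+O(\beta)$, the first assertion follows.

<u>The case $q>q_*$.</u> Fix $K$ and $c_0>0$ such that the mean of $|y|$ under $\pi_{q_*}$, conditioned on $|y|\le K$, is at least $\bar v+c_0$. Since $\phi_v$ is increasing,
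$$\phi_v(j)\ge c_0-C\beta+(j-v-c_0)\mathbf 1\{j\le K\}.\tag{3.8}$$
Put $t=q_*/q$ and $\tilde\nu(y)=t^{|y|}\nu(y)$. Replacing $(\nu,q)$ by $(\tilde\nu,q_*)$ multiplies both $u(y,y')$ and $u'(y,y')$ by $t^{\max\{|y|,|y'|\}}\le1$. Hence $\operatorname{Var}_{\pi_{q_*}}\big(\sqrt{\tilde\nu/\pi_{q_*}}\big)$ is also bounded by the right-hand side of (3.5).

Apply (3.7), for $\tilde\nu$ and $\pi_{q_*}$, to the uniformly bounded function
$$\phi(y)=t^{-|y|}(|y|-v-c_0)\mathbf 1\{|y|\le K\}.$$
We have $\pi_{q_*}(\phi)\ge0$, because the increasing factor $t^{-|y|}$ can only raise the conditional mean of $|y|$. Thus the $\nu$-integral of the last term in (3.8) is nonnegative, up to errors whose sum over $k$ is at most $C\beta^{1/4}$. This proves the second assertion. ∎

### 3.3 The flux at an extremum

Let $H_x:=\sum_{i=2}^x\eta_i$ be the cumulative queue length. Weights proportional to $e^{\pm\beta(H_x-vx)}$ concentrate near the maxima, respectively minima, of $H_x-vx$. We measure the deviation of $p$ from this form by
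$$B^+:=\sum_x\big(e^{-\beta(\eta_x-v)}p_x-p_{x-1}\big)_+,\qquad B^-:=\sum_x\big(p_x-e^{-\beta(\eta_x-v)}p_{x-1}\big)_+.$$
For exactly exponential weights on an interval, only the left endpoint contributes.

**Proposition 3.3 (Flux at an extremum).** *For $v\in[0,\bar v]$ and either sign,*
$$\mathbb E\sum_xp_x\big(\pm(\Phi(v)-\bar g_x)\big)_+^2\le C\beta^{1/4}+C\beta^{-1}\,\mathbb EB^\pm,\tag{3.9}$$
$$\pm\,\mathbb E\sum_xp_x\big(\Phi(v)-g_x\big)\le C\beta^{1/8}+C\beta^{-9/8}\,\mathbb EB^\pm.\tag{3.10}$$

*Proof.* For the upper sign let $G=\sum_k(\Phi(v)-q_k)_+G_k$. Then $|G(\bar g_x)-G(\bar g_{x+1})|\le C\beta^{5/2}$, and summation by parts gives
$$\beta\sum_xG(\bar g_x)\,p_x\,\phi_v(\eta_x)\ge\sum_xG(\bar g_x)(p_x-p_{x-1})-B^+\ge-C\beta^{5/2}-B^+.$$
Take expectations and use Lemma 3.2. Since $\rho'$ is bounded below, we obtain
$$\sum_k(\Phi(v)-q_k)_+^2\,|\nu_k|\le C\beta^{1/4}+C\beta^{-1}\mathbb EB^+.$$
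Replacing $q_k$ by $\bar g_x$ costs $O(\theta)$, which gives (3.9).

For the lower sign let $G=\sum_k(q_k-\Phi(v))_+G_k$. In the same way,
$$\beta\sum_xG(\bar g_x)\,p_{x-1}\,\phi_v(\eta_x)\le C\beta^{5/2}+CB^-.$$
We apply both assertions of Lemma 3.2 to the shifted weight $(p_{x-1})_x$. This is allowed, because its proof uses only nodes within distance $L$ of the support. Together with $|\bar g_x-\bar g_{x-1}|\le1/L$, this gives (3.9).

Finally, (3.10) follows from (3.9), (3.3) and $z\le\beta^{1/8}+\beta^{-1/8}z_+^2$. ∎

## 4 Erosion of low-density stretches and the Poisson limit

We first show that the density of customers equals $\bar\rho$ on the scale of the distance to the source. We then transport a lower bound on the density down to much shorter scales. A lower bound suffices, because the mean flux equals $\lambda$.

Throughout, $\sigma(z):=1/(1+e^{-z})$, and an interval of nodes consists of its integer points.

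### 4.1 Smoothed maxima

Let $\Omega$ be a finite set. Each $\omega\in\Omega$ carries a list of at most four nodes $x_s\ge2$, with signs $\epsilon_s=\pm1$ that add up to zero. Its weight is
$$w_\omega=c_\omega\exp\Big(\beta\sum_s\epsilon_sH_{x_s}\Big),$$
where $c_\omega>0$ is deterministic. Put $\Theta:=\beta^{-1}\log\sum_\omega w_\omega$, and let $\langle\cdot\rangle$ denote the average with respect to the normalized weights.

**Lemma 4.1 (Smoothed maxima).** *Suppose that $0<U'\le1$ and $|U''|\le\beta U'$. Then*
$$\Big|\mathbb E\Big[U'(\Theta)\Big\langle\sum_s\epsilon_sg_{x_s}\Big\rangle\Big]\Big|\le C\beta.\tag{4.1}$$
*Moreover, for disjoint sets $\Omega_x\subset\Omega$, the family $p_x=U'(\Theta)\langle\mathbf 1_{\Omega_x}\rangle$ is a $\beta$-weight.*

*Proof.* Let $k_i(\omega)=\sum_s\epsilon_s\mathbf 1\{x_s=i\}$, so that $\sum_i|k_i|\le4$. A transfer $i\to i+1$ multiplies $w_\omega$ by $e^{-\beta k_i}$. It therefore changes $\Theta$ by $-\langle k_i\rangle+O(\beta\langle|k_i|\rangle)$. Hence
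$$\mathcal LU(\Theta)=-U'(\Theta)\Big\langle\sum_ig_ik_i\Big\rangle+O(\beta),$$
and (2.5) gives (4.1).

A reversed transfer changes $\log p_x$ by at most an absolute constant times $\beta\big(\langle|k_i|\rangle+\langle|k_i|\mid\Omega_x\rangle\big)$. Summing over $i$ gives (3.1). ∎

### 4.2 The macroscopic density

**Lemma 4.2 (Law of large numbers).** *As $N\to\infty$, we have $N^{-1}\max_{2\le x\le N}|H_x-\bar\rho x|\to0$ in probability.*

*Proof.* Fix a small $\epsilon>0$, a sign, and $v=\bar\rho\pm\epsilon$. Fix a small $\beta$. By (2.8), there is a node $l$ such that $[l,N]$ is $\beta$-quiet for all $N$. For $l\le x\le N$ take
$$w_x=e^{\pm\beta(H_x-H_l-v(x-l))},\qquad U'(z)=\sigma\Big(\frac{z-\epsilon N}{\sqrt N}\Big),\qquad p_x=U'(\Theta)\frac{w_x}{\sum_zw_z}.$$
Then $B^\pm\le Cp_l=CU'(\Theta)e^{-\beta\Theta}$. Since $\Theta\ge0$, this tends to zero uniformly as $N\to\infty$. By (4.1) and (3.10),
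$$\pm\,\mathbb E\big[U'(\Theta)(\Phi(v)-g_l)\big]\le C\beta^{1/8}+o(1).$$

The proof of Lemma 4.1 shows that $\mathbb E|\Theta(t)-\Theta(0)|\le Ct$. By stationarity, for every $T$,
$$\big|\mathbb E[U'(\Theta)(g_l-\lambda)]\big|\le\mathbb E\Big|\frac1T\int_0^Tg_l(t)\,dt-\lambda\Big|+\frac{CT}{\sqrt N}.$$
By (2.6), the left-hand side tends to zero as $N\to\infty$. Since $\pm(\Phi(v)-\lambda)\ge c\epsilon$, we conclude that
$$\limsup_{N\to\infty}\mathbb P(\Theta\ge\epsilon N)\le C\beta^{1/8}/\epsilon.$$
Now $\Theta$ dominates $\max_x\pm(H_x-H_l-v(x-l))$, and $H_l$ is finite. Hence
$$\limsup_{N\to\infty}\mathbb P\Big(\max_{2\le x\le N}\pm(H_x-\bar\rho x)>3\epsilon N\Big)\le C\beta^{1/8}/\epsilon.$$
The left-hand side does not depend on $\beta$, so it is zero. ∎

### 4.3 Passing to a smaller scale

Fix a node $n$. The deficit of a stretch relative to the density $v$, and the largest deficit in a window, are
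$$\Delta_v(x,z):=v(z-x)-(H_z-H_x),\qquad M(v,W):=\max_{n-W\le x\le z\le n}\Delta_v(x,z).$$
Let $J\subset[0,\bar v]$ be a compact interval on which $\Phi''$ does not vanish. In this subsection, constants may depend on $J$.

**Lemma 4.3 (Erosion).** *Let $\delta>0$ be sufficiently small, $[v-2\delta,v]\subset J$, $R\ge\delta^{-100}$ and $W=\delta^{-7}R$. Suppose that $n\ge2W+2$ and $\sum_{|i-n|\le2W}D_i\le\delta^{384}$. Then*
$$\mathbb P\Big(M\big(v-\delta,\tfrac45W\big)>\tfrac34R\Big)\le\mathbb P\big(M(v,W)>R\big)+C\delta.$$

*Proof.* Put $\beta=\delta^{32}$. Then $[n-W,n]$ is $\beta$-quiet and $W\ge\beta^{-2}$.

<u>A four-point functional.</u> Let $(\alpha_1,\alpha_2)$ and $(\alpha_1',\alpha_2')$ be the two pairs $(v,v-2\delta)$ and $(v-\delta,v-\delta)$. According to the sign of $\Phi''$, we assign them so that
$$\Phi(\alpha_1)+\Phi(\alpha_2)-\Phi(\alpha_1')-\Phi(\alpha_2')\ge\gamma:=\delta^2\min_J|\Phi''|.\tag{4.2}$$
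A *quadruple* consists of left ends $x_1,x_2$ and right ends $z_1,z_2$ in $[n-W,n]$, with $\max x_s\le\min z_s$. For a quadruple put
$$\Psi:=\sum_{s=1}^2(H_{x_s}-\alpha_sx_s)-\sum_{s=1}^2(H_{z_s}-\alpha_s'z_s).$$
For any $x$ between the left and the right ends, $\Psi=\sum_s\Delta_{\alpha_s}(x_s,x)+\sum_s\Delta_{\alpha_s'}(x,z_s)$. All slopes are at most $v$, so
$$\Psi\le\Delta_v(x_1,z_1)+\Delta_v(x_2,z_2)=\Delta_v(x_1,z_2)+\Delta_v(x_2,z_1).\tag{4.3}$$
If $x_1=x_2=x$ and $z_1=z_2=z$, then $\Psi=2\Delta_{v-\delta}(x,z)$.

We interpolate with a parameter $t\in[0,T]$, where $T=R/\gamma$. Let
$$\chi_t(x):=\sigma(x-n+W-Vt),$$
with a speed $V>0$ chosen below. Let $\Omega$ consist of the following elements:

1. the quadruples, with weight $\chi_t(x_1)\chi_t(x_2)\,e^{\beta(\Psi-R+\gamma t)}$;
2. the pairs $n-W\le x\le z\le n$, with weight $W^2\chi_t(x)\,e^{\beta\Delta_v(x,z)}$;
3. one further element, with weight $W^4$.

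Let $\Theta_t$ be the corresponding smoothed maximum. Let $P$ be the normalized weight of the quadruples. Let $X$ be the $\langle\cdot\rangle$-average of the sum of $\chi_t'/\chi_t$ over the left ends, where the prime is the derivative in $x$. Then
$$\partial_t\Theta_t=\gamma P-V\beta^{-1}X.\tag{4.4}$$
Finally, put $r=\delta R\ge1/\beta$ and $U(z)=r\,\sigma\big((z-\tfrac54R)/r\big)$. This function satisfies the hypotheses of Lemma 4.1.

<u>Boundary terms.</u> There are six ends in total, four for quadruples and two for pairs. By Lemma 4.1, the distribution of each end under $\langle\cdot\rangle$, multiplied by $U'(\Theta_t)$, is a $\beta$-weight. We bound $B^+$ for the left ends and $B^-$ for the right ends, each with its own slope.

A left end can always be lowered by one, unless it is the leftmost node of the window. So only the factor $\chi_t$ and that node contribute to $B^+$. We have $\sigma(z)-\sigma(z-1)\le C\sigma'(z-1)$ for all $z$, and $\sigma(z)\le C\sigma'(z)$ for $z\le1$. Therefore
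$$B^+\le CU'(\Theta_t)X.$$

For a right end, $B^-$ is at most the normalized weight of the elements in which it coincides with a left end. For such a quadruple, (4.3) bounds $\Psi$ by $\Delta_v$ of the remaining pair. Since $\gamma t\le R$, the quadruple weighs at most $W^{-2}$ times as much as that pair. Each pair arises from at most $CW$ such quadruples. The pairs with $x=z$ have total weight at most $CW^3$, compared with $W^4$ for the last element. Hence
$$B^-\le C/W\le C\beta^2.$$

<u>Interpolation.</u> Apply (3.10) to the six weights and insert the result in (4.1). The two values of $\Phi$ belonging to a pair cancel. Those belonging to a quadruple are controlled by (4.2). We obtain
$$\gamma\,\mathbb E[U'(\Theta_t)P]\le C\beta^{1/8}+C_1\beta^{-9/8}\,\mathbb E[U'(\Theta_t)X],$$
where $C_1$ does not depend on $V$. Choose $V=C_1\beta^{-1/8}$. Then (4.4) gives $\frac d{dt}\mathbb EU(\Theta_t)\le C\beta^{1/8}$. Consequently,
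$$\mathbb E\big[U(\Theta_T)/r\big]\le\mathbb E\big[U(\Theta_0)/r\big]+C\beta^{1/8}T/r\le\mathbb E\big[U(\Theta_0)/r\big]+C\delta.\tag{4.5}$$

On the event $M(v,W)\le R$, (4.3) gives
$$\Theta_0\le R+C\beta^{-1}\log W\le\tfrac98R.$$
There $U(\Theta_0)/r\le e^{-1/(8\delta)}$.

On the other hand, $VT\le C\delta W\le W/5$, so $\chi_T\ge1/2$ on $[n-\frac45W,n]$. On the event $M(v-\delta,\frac45W)>\frac34R$ we therefore have
$$\Theta_T\ge\tfrac32R-\beta^{-1}\log4\ge\tfrac{11}8R.$$
There $U(\Theta_T)/r\ge1-e^{-1/(8\delta)}$. Since $0\le U/r\le1$, the lemma follows from (4.5). ∎

### 4.4 Iteration over scales

Each application of Lemma 4.3 costs $\delta$ in density and $C\delta$ in probability, so we choose the successive $\delta$ to be summable. This is possible because the entropy production in the shrinking windows decays geometrically, while the lemma loses only powers of $\delta$.

**Proposition 4.4 (A node with nearly constant output intensity).** *We have*
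$$\inf_{n\ge2}\ \sup_{k>n}\ \mathbb E|r_{n,k}-\lambda|=0.$$

*Proof.* Take $\epsilon\in(0,\bar\rho/4)$ so small that $\Phi''$ has no zero in $J=[\bar\rho-2\epsilon,\bar\rho-\epsilon]$. Fix a large integer $j_0$. We let $N\to\infty$ with $\epsilon$ and $j_0$ fixed.

<u>Choice of the node.</u> By (2.8), $\zeta_N:=\sum_{i\ge N}D_i\to0$. The Hardy–Littlewood maximal inequality on $\mathbb Z$ provides $n\in[2N,3N]$ such that
$$\sum_{|i-n|\le w}D_i\le C\zeta_N\frac wN,\qquad 1\le w\le N.\tag{4.6}$$

<u>The scales.</u> For $j\ge j_0$ put
$$\delta_j=j^{-2},\qquad R_j=\Big(\frac34\Big)^{j-j_0}\frac{N}{2j_0^{14}},\qquad W_j=j^{14}R_j,\qquad v_j=\bar\rho-\epsilon-\sum_{i=j_0}^{j-1}\delta_i.$$
If $j_0$ is large, then $W_{j+1}\le\frac45W_j$ and $[v_j-2\delta_j,v_j]\subset J$ for all $j\ge j_0$. Let $j_1$ be the first $j\ge j_0$ with $R_j<j^{200}$. Then $j_1$ is of order $\log N$. The window $W_{j_1}$ tends to infinity and is at most a power of $\log N$.

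For $j_0\le j<j_1$ and large $N$, (4.6) gives
$$\sum_{|i-n|\le2W_j}D_i\le C\zeta_N(4/5)^{j-j_0}\le\delta_j^{384}.$$
So Lemma 4.3 applies at each of these steps. By Lemma 4.2, $\mathbb P(M(v_{j_0},W_{j_0})>R_{j_0})\to0$. Hence the event $\mathcal E=\{M(v_{j_1},W_{j_1})\le R_{j_1}\}$ satisfies
$$\mathbb P(\mathcal E^c)\le o(1)+C_\epsilon/j_0.$$

<u>From density to flux.</u> Let $W=\lfloor W_{j_1}\rfloor$, $\beta=W^{-1/2}$ and $v=\bar\rho-4\epsilon$. By (4.6), the interval $[n-W,n]$ is $\beta$-quiet for large $N$. On this interval define
$$w_x=e^{\beta(H_x-H_{n-W}-v(x-n+W))},\qquad p_x=\frac{w_x}{e^{\beta\epsilon W}+\sum_zw_z}.$$
This is a $\beta$-weight by Lemma 4.1, and $B^+\le Ce^{-\epsilon\sqrt W}$.

On $\mathcal E$ we have $w_n\ge e^{\beta(2\epsilon W-R_{j_1})}$, and $R_{j_1}=o(W)$. So $\sum_xp_x\to1$ uniformly on $\mathcal E$. Since $L\ge W^{3/2}$, we also have $|\bar g_x-\bar g_n|\le W^{-1/2}$ throughout the interval. Therefore (3.9) gives
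$$\mathbb E\big[\mathbf 1_{\mathcal E}(\Phi(v)-\bar g_n)_+^2\big]\to0.$$
Because $\mathbb E\bar g_n=\lambda$, it follows that
$$\mathbb E|\bar g_n-\lambda|=2\,\mathbb E(\lambda-\bar g_n)_+\le C\epsilon+C_\epsilon/j_0+o(1).$$

Finally, apply Lemma 3.1 with $I=\{n\}$, $p_n=1$, $G=1$, $o'=0$ and $F_n=\operatorname{sign}(r_{n,k}-\lambda)$, and average over $o$. Uniformly in $k$,
$$\mathbb E|r_{n,k}-\lambda|=\mathbb E[F_n(g_n-\lambda)]\le\mathbb E|\bar g_n-\lambda|+C\beta.$$
Let $N\to\infty$, then $j_0\to\infty$, then $\epsilon\to0$. ∎

### 4.5 Proof of Theorem 2.1

Fix $\varepsilon>0$. By Propositions 4.4 and 2.2, there is a node $n$ such that $D_k^{n,k}\le\varepsilon^2$ for *every* $k>n$.

Write $\xi=(\xi_{n+1},\ldots,\xi_k)$, and let $\xi^y$ be $\xi$ with $\xi_k$ replaced by $y$. The reversal of an exit from node $k$ has rate $\lambda a^*$, and hence total rate $\lambda$. By Cauchy–Schwarz, as in (2.9), every bounded $u$ satisfies
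$$\Big|\mathbb E\sum_yd(\xi_k,y)u(\xi^y)-\lambda\,\mathbb Eu(\xi)\Big|\le C\varepsilon\|u\|_\infty.\tag{4.7}$$

Let $\Pi$ be an independent Poisson process of rate $\lambda$. Let $F$ be a measurable function of point configurations on $[0,T]$, with $|F|\le1$. We interpolate between $A_k$ and $\Pi$ by $Y_t=\Pi|_{[0,t]}+A_k|_{(t,T]}$. Put
$$\nabla_t:=F\big(\Pi|_{[0,t)}+\delta_t+A_k|_{(t,T]}\big)-F\big(\Pi|_{[0,t)}+A_k|_{(t,T]}\big),$$
where $\delta_t$ is a point mass at $t$. The function $t\mapsto F(Y_t)$ jumps by $\nabla_t$ at the points of $\Pi$, and by $-\nabla_t$ at the points of $A_k$. Hence
$$\mathbb EF(\Pi)-\mathbb EF(A_k)=\lambda\int_0^T\mathbb E\nabla_t\,dt-\mathbb E\sum_{t\in A_k\cap[0,T]}\nabla_t.\tag{4.8}$$

Let $u_t(\xi)$ be the expectation of $\nabla_t$ when the nodes $n+1,\ldots,k$ start from $\xi$ at time $t$ and receive no further input. Construct this system and the actual one from the same rate-one clocks and the same random marks at each node. A difference in the input of a node can reach its output only at a later ring of that node's clock. The two outputs of node $k$ therefore agree up to time $T$, except with probability at most
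$$h_k:=\mathbb P\big(\mathrm{Poisson}(T)\ge k-n\big).$$

It follows that the conditional mean of $\nabla_t$, given $A_0$ and the history of the nodes up to time $t$, is $u_t(\xi(t))+O(h_k)$. By the strong Markov property, this also holds when $t$ is a departure time of node $k$. Using the compensator of these departures and stationarity, we rewrite (4.8) as
$$\int_0^T\Big(\lambda\,\mathbb Eu_t(\xi)-\mathbb E\sum_yd(\xi_k,y)u_t(\xi^y)\Big)dt+O(Th_k).$$
By (4.7), this is at most $CT(\varepsilon+h_k)$ in absolute value, uniformly in $F$. Letting $k\to\infty$ and then $\varepsilon\to0$ proves the theorem. ∎
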